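\documentclass[leqno]{amsart}
\usepackage[text={6in,9in}, centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{thmone}{Theorem 1 (Second Moment)}
\newtheorem*{corone}{Corollary 1 (Subconvexity)}
\newtheorem*{thmtwo}{Theorem 2 (Hecke Correlations)}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A second moment of Rankin-Selberg $L$-functions]{A short proof of the level aspect second moment bound for Rankin-Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform of prime level $P$ and let $g$ run over the cusp forms of a square-free level $M$ co-prime to $P$. We give a short proof, with a stronger bound, of the second moment estimate of Holowinsky and Munshi for $f\otimes g$. The saving comes from the near orthogonality of the $P+1$ conjugates of $f$. No trace formula, Voronoi summation or circle method is used.
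\end{abstract}

\maketitle

\section{Introduction and statement of results}

Level aspect subconvexity for $L(\tfrac12,f\otimes g)$ was first obtained with $f$ held fixed, by Kowalski-Michel-VanderKam \cite{KMV}, Michel \cite{M} and Harcos-Michel \cite{HaM}, who amplified a second moment over $g$. Holowinsky-Munshi \cite{HM} found that the amplifier can be dropped when the level $P$ of $f$ is a small power of the level $M$ of $g$. Their proof uses the Petersson formula, a large sieve for Kloosterman sums, three Voronoi summations, the $\delta$-method, the Weil bound and estimates for several Bessel integrals. Ye \cite{Y} covered many more pairs of forms by means of Jutila's circle method and the Kuznetsov formula, with a smaller saving in $M$. The first moment argument of Holowinsky-Templier \cite{HT} is shorter, but it does not bound the second moment and it gives subconvexity only when the central values are non-negative.

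A second line of work starts from the Rankin-Selberg period. Venkatesh \cite{V} and Michel-Venkatesh \cite{MV} remove $g$ by the Cauchy-Schwarz inequality and then use bounds for Hecke eigenvalues to separate a function of $z$ from a function of $Mz$. For fixed $f$ of level one, this leads to the moment formulae of Zacharias \cite{Z} and Dobrowolski \cite{Do}. Hu-Michel-Nelson \cite{HMN} and Humphries-Yang \cite{HY} let $f$ vary and combine the method with amplification.

In this note we prove the second moment theorem of \cite{HM} by the strategy of \cite{V} and \cite{MV}. The product of $f$ with the relevant Eisenstein series has level $PM$, and its norm gives only the convexity bound. We therefore first take its trace to level $M$, a step familiar from Gross-Zagier \cite{GZ}. The point of the proof is that the $P+1$ terms of this trace show square-root cancellation in mean, because the conjugates of a newform are nearly orthogonal. We work with incomplete Eisenstein series, so that every automorphic function is bounded and no regularization is needed. Beyond textbook theory, the only inputs are the bounds \eqref{Deligne} and \eqref{theta} for individual Hecke eigenvalues.

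\subsection{Holomorphic cusp forms}
Let $G=\SL_2(\mathbb{R})$ and $K=\mathrm{SO}(2)$, and put
$$
\bn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad \ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad \Gamma_\infty=\bn(\mathbb{Z}).
$$
In the coordinates $x=\bn(u)\ba(y)r$ with $r\in K$, the Haar measure is $dx=y^{-2}\,du\,dy\,dr$, where $K$ has mass one. If a function $A$ on $G$ is left invariant under a subgroup $\Gamma$ of finite index in $\SL_2(\mathbb{Z})$, we write
$$
\E A=\frac{1}{\operatorname{vol}(\Gamma\backslash G)}\int_{\Gamma\backslash G}A(x)\,dx,\qquad \|A\|^2=\E|A|^2.
$$
The mean $\E A$ does not depend on $\Gamma$. It is unchanged by right translations, and by left translations by $\SL_2(\mathbb{Z})$ or by $\ba(m)$ with $m$ a positive integer.

The weights $k$ and $\kappa$ are fixed positive even integers. Let $\mathcal{S}_\kappa(M)$ be the space of cusp forms of weight $\kappa$ on $\Gamma_0(M)$ and let $\mathcal{B}_\kappa(M)$ be any orthogonal basis. For $g\in\mathcal{S}_\kappa(M)$ we set
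$$
g(z)=\sum_{n\geqslant1}\psi_g(n)n^{\frac{\kappa-1}{2}}e(nz),\qquad
\omega_g=\frac{(4\pi)^{\kappa-1}}{\Gamma(\kappa-1)}\int_{\Gamma_0(M)\backslash\mathbb{H}}y^{\kappa}|g(u+iy)|^2\,\frac{du\,dy}{y^2}.
$$
The lift of $g$ is $\tilde g(x)=(ci+d)^{-\kappa}g(xi)$, where $(c,d)$ is the bottom row of $x\in G$. It is bounded and left $\Gamma_0(M)$-invariant, it transforms under $K$ on the right by a character, and
\begin{equation}\label{lift}
\tilde g(\bn(u)\ba(y))=y^{\kappa/2}g(u+iy)=\sum_{n\geqslant1}\frac{\psi_g(n)}{\sqrt n}(ny)^{\kappa/2}e^{-2\pi ny}e(nu).
\end{equation}

For a prime $P$, let $\mathcal{B}^\ast_k(P)$ be the set of newforms in $\mathcal{S}_k(P)$ with $\psi_f(1)=1$. Such an $f$ is orthogonal to $\mathcal{S}_k(1)$, and $y^{k/2}|f(z)|$ is invariant under the Fricke involution $z\mapsto-1/(Pz)$ (see \cite{AL}). Its coefficients $\lambda_f(n)=\psi_f(n)$ are real and satisfy Deligne's bound \cite{D}
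\begin{equation}\label{Deligne}
|\lambda_f(n)|\leqslant\tau(n).
\end{equation}
For $j\in\mathbb{P}^1(\mathbb{F}_P)$, choose $\gamma\in\SL_2(\mathbb{Z})$ whose bottom row $(c,d)$ has class $[c:d]=j$, and define
$$
F_j(x)=\tilde f(\gamma x).
$$
Two choices of $\gamma$ differ on the left by an element of $\Gamma_0(P)$, so $F_j$ is well defined. We call these $P+1$ functions the \emph{conjugates} of $f$. They satisfy $F_j(\gamma x)=F_{j\gamma}(x)$ for all $\gamma\in\SL_2(\mathbb{Z})$, and in particular they are $\Gamma(P)$-invariant.

\subsection{Rankin-Selberg convolutions of forms with co-prime levels}
From now on $M$ is square-free, $P\nmid M$ and $\cQ=(PM)^2$. The letter $h$ denotes a smooth function supported on $[\frac12,\frac52]$ with $h^{(\nu)}\ll_\nu1$. Implied constants may depend on $k$, $\kappa$, $\eps$ and these derivative bounds. As in \cite{HM}, the small number $\eps>0$ may change from one occurrence to the next.

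For newforms $f$ and $g$ of levels $P$ and $M$, the conductor of $L(s,f\otimes g)$ is $\cQ$. The approximate functional equation \cite[Theorem 5.3]{IK} and a dyadic partition give
\begin{equation}\label{afe}
L(\tfrac12,f\otimes g)\ll\cQ^{\eps}\bigg(1+\sup_{h}\ \sup_{\frac12\leqslant X\leqslant\cQ^{1/2+\eps}}\frac{1}{\sqrt X}\Big|\sum_n\lambda_f(n)\lambda_g(n)h\Big(\frac nX\Big)\Big|\bigg).
\end{equation}
The second moment to be estimated is
$$
S_f(X):=\sum_{g\in\mathcal{B}_\kappa(M)}\omega_g^{-1}\Big|\sum_n\psi_f(n)\psi_g(n)h\Big(\frac nX\Big)\Big|^2.
$$

\subsection{Main results}
Fix $0\leqslant\theta\leqslant\frac14$ such that the eigenvalues of every Hecke-Maass cusp form of weight zero, of any level $L$ and any nebentypus, satisfy
\begin{equation}\label{theta}
|\lambda(m)|\leqslant\tau(m)m^{\theta}\qquad\text{for }\gcd(m,L)=1.
\end{equation}
The classical value $\theta=\frac14$ (Gelbart-Jacquet \cite{GJ}) is enough to recover the theorem of \cite{HM}. By Kim-Sarnak \cite{KS} one may take $\theta=\frac7{64}$.

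\begin{thmone}
Suppose that $M$ is square-free, that the prime $P$ does not divide $M$ and that $f\in\mathcal{B}^\ast_k(P)$. Then for all $X>0$,
\begin{equation}\label{main}
S_f(X)\ll\cQ^{\eps}\Big(1+\frac{X}{PM}\Big)\Big(X+\frac{P(X+M)}{M^{1/2-\theta}}\Big).
\end{equation}
In particular, if $\delta>0$ and $\cQ^{1/2-\delta}\leqslant X\leqslant\cQ^{1/2+\eps}$, then
\begin{equation}\label{range}
S_f(X)\ll XP\cQ^{\eps}\Big(\frac1P+\frac{\cQ^{\delta}}{M^{1/2-\theta}}\Big).
\end{equation}
\end{thmone}

Under the hypotheses of \eqref{range}, Theorem 1 of \cite{HM} states that
$$
S_f(X)\ll XP\cQ^{\eps}\Big(\frac1P+\frac1{\cQ^{\delta}}+\cQ^{\frac54\delta}\frac{P^{21/8}}{M^{1/4}}+\cQ^{3\delta}\frac{P^2}{M^{1/4}}\Big).
$$
This follows from \eqref{range}, since $\cQ^\delta M^{\theta-1/2}\leqslant\cQ^{3\delta}P^2M^{-1/4}$. Theorem 1 also gives subconvexity for $P\sim M^\eta$ with any fixed $\eta>0$, where \cite{HM} requires $\eta<2/21$.

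\begin{corone}
For $M$, $P$ and $f$ as in Theorem 1 and any newform $g\in\mathcal{S}_\kappa(M)$,
$$
L(\tfrac12,f\otimes g)\ll\cQ^{\frac14+\eps}\Big(\frac{1}{P^{1/2}}+\frac1{M^{1/4-\theta/2}}\Big).
$$
\end{corone}

\begin{proof}
By Deligne's bound, the values $X\leqslant M$ contribute $O(\cQ^\eps M^{1/2})$ to \eqref{afe}. For $X>M$, keep only the term $g$ in \eqref{main} and use $\omega_g\ll M^{1+\eps}$ (see \cite[\S2]{ILS}). These values contribute $O(\cQ^\eps(M+PM^{1/2+\theta})^{1/2})$.
\end{proof}

\begin{remark}
The proof of Corollary 1 in \cite{HM} gives the weaker saving $P^{-1/2}+M^{-(2-21\eta)/64}$. In the March 2012 arXiv version, that corollary is printed with both exponents doubled. Those are the savings for $|L(\frac12,f\otimes g)|^2$, so a square root appears to have been omitted. We do not claim the doubled exponents.
\end{remark}

The shifted convolution estimate of \cite[Theorem 2]{HM} is neither used nor reproved here. Its place is taken by the following inequality, in which the functions $E_j$ need not be smooth.

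\begin{thmtwo}
Let $F_j$ be the conjugates of $f\in\mathcal{B}^\ast_k(P)$. Let $N$ be a multiple of $P$ and let $m$ be square-free and co-prime to $N$. Given bounded measurable functions $E_j$ on $\Gamma(N)\backslash G$, put
$$
V(x)=\sum_{j\in\mathbb{P}^1(\mathbb{F}_P)}F_j(x)E_j(\ba(m)x),\qquad \sigma(x)=\sum_{j\in\mathbb{P}^1(\mathbb{F}_P)}|E_j(x)|^2.
$$
Then, with an implied constant depending only on $k$ and $\eps$,
$$
\|V\|^2\ll P^{\eps}\Big(\E\sigma+\frac{\tau(m)P}{m^{1/2-\theta}}\,\|\sigma\|\Big).
$$
\end{thmtwo}

\section{Preliminaries}

\subsection{Hecke operators}
For $\gcd(m,L)=1$, let $T_m$ be the Hecke operator on $L^2(\Gamma_1(L)\backslash\mathbb{H})$, normalized as $m^{-1/2}$ times a sum over cosets. It is a normal operator. By the spectral decomposition, the orthogonal complement of the constants is spanned by Hecke-Maass cusp forms and by integrals of unitary Eisenstein series. The eigenvalues of $T_m$ on the latter are sums of $\tau(m)$ numbers of modulus one (see \cite{DFI}, \cite{Yo}). Thus \eqref{theta} says that
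\begin{equation}\label{gap}
\|T_mB\|=\|T_m^\ast B\|\leqslant\tau(m)m^\theta\|B\|\qquad\text{whenever }\E B=0.
\end{equation}
We use this in the following standard form (compare \cite{COU}).

\begin{lemma}\label{mixing}
Let $m$ be square-free and co-prime to $N$. Let $A$ and $B$ be bounded measurable functions on $\Gamma(N)\backslash G$, with $A$ right $K$-invariant. Then
$$
\big|\E[A(x)B(\ba(m)x)]-\E A\cdot\E B\big|\leqslant\tau(m)m^{\theta-1/2}\|A\|\,\|B\|.
$$
\end{lemma}

\begin{proof}
Averaging $B$ over $K$ on the right and subtracting its mean leaves the left side unchanged and does not increase $\|B\|$. We may therefore regard $A$ and $B$ as functions on $\mathbb{H}$ with $\E B=0$. Replacing them by $A(Nz)$ and $B(Nz)$, we may assume instead that they are invariant under $\Gamma=\Gamma_1(N^2)$. The subgroup $\Gamma\cap\Gamma_0(m)$ has index $I=\prod_{p|m}(p+1)\geqslant m$ in $\Gamma$, and the sum of $B(m\gamma z)$ over its cosets $\gamma$ is $\sqrt m\,T_m^\ast B(z)$. Hence
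$$
\E[A(z)B(mz)]=\frac{\sqrt m}{I}\,\E[A\cdot T_m^\ast B],
$$
and we conclude by Cauchy-Schwarz and \eqref{gap}.
\end{proof}

\subsection{Primitive vectors}
Let $\cP$ be the set of row vectors $v=(c,d)\in\mathbb{Z}^2$ with $\gcd(c,d)=1$, and write $[v]=[c:d]\in\mathbb{P}^1(\mathbb{F}_P)$. Taking bottom rows identifies $\Gamma_\infty\backslash\SL_2(\mathbb{Z})$ with $\cP$. The bottom row of $\bn(u)\ba(y)r$ has Euclidean length $y^{-1/2}$. The next lemma is a variant of \cite[Lemma 2.10]{I}, together with Siegel's mean value formula.

\begin{lemma}\label{count}
For $T>0$ and $x\in G$, let $R_T(x)$ be the number of $v\in\cP$ with $|vx|^2\leqslant T$. At most $O(1+T/P)$ of these vectors lie in any one class $[v]=j$. Moreover,
$$
\E R_T\ll T\qquad\text{and}\qquad\|R_T\|\ll T+\sqrt T.
$$
\end{lemma}

\begin{proof}
Suppose that $v\neq\pm v'$ are both counted. Then $\det(vx,v'x)=\det(v,v')$ is a non-zero integer, and it is divisible by $P$ if $[v]=[v']$. So the lines through $vx$ and $v'x$ meet at an angle of at least $1/T$, and of at least $P/T$ if $[v]=[v']$. This proves the first claim and shows that $R_T\ll1+T$. By unfolding, the integral of $R_T$ over $\SL_2(\mathbb{Z})\backslash G$ equals $\int_{1/T}^\infty y^{-2}dy=T$. Therefore $\E R_T\ll T$ and $\E R_T^2\ll T(1+T)$.
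\end{proof}

\subsection{The conjugates of a newform}
The first bound below combines the Fricke involution with the Fourier expansion, as is usual in the sup-norm problem (see \cite{BHo}).

\begin{lemma}\label{conj}
The function $\rho=\sum_j|F_j|^2$ satisfies $\rho(x)\ll P^{1+\eps}$ for all $x\in G$. Furthermore, there is a number $0<\alpha\ll P^\eps$ such that
\begin{equation}\label{gram}
\E[F_j\overline{F_{j'}}]=\begin{cases}\alpha&\text{if }j=j',\\-\alpha/P&\text{if }j\neq j'.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho$ is invariant under $\SL_2(\mathbb{Z})$ on the left and under $K$ on the right, we may take $x=\bn(u)\ba(y)$ with $y\geqslant\frac12$. Put $z=u+iy$. By \eqref{lift} and \eqref{Deligne} we have $F_{[0:1]}(x)=\tilde f(x)\ll1$. The class $[1:d]$ is represented by the map $z\mapsto-1/(z+d)$, and the Fricke involution sends this point to $(z+d)/P$. Hence
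$$
|F_{[1:d]}(x)|=\Big|\sum_{n\geqslant1}c_n\,e\Big(\frac{nd}{P}\Big)\Big|,\qquad
c_n=\frac{\lambda_f(n)}{\sqrt n}\Big(\frac{ny}{P}\Big)^{k/2}e\Big(\frac{nz}{P}\Big)\ll n^{-\frac12+\eps}e^{-n/P}.
$$
Orthogonality of additive characters now gives
$$
\sum_{d\bmod P}|F_{[1:d]}(x)|^2=P\sum_{q=1}^{P}\Big|\sum_{n\equiv q\,(P)}c_n\Big|^2\ll P\sum_{q=1}^Pq^{-1+2\eps}\ll P^{1+2\eps},
$$
which proves the bound for $\rho$.

The group $\SL_2(\mathbb{Z})$ acts doubly transitively on $\mathbb{P}^1(\mathbb{F}_P)$. So $\E[F_j\overline{F_{j'}}]$ takes a single value $\alpha$ for $j=j'$ and a single value $\beta$ for $j\neq j'$. The sum $\sum_jF_j$ is the lift of a form in $\mathcal{S}_k(1)$ and is therefore orthogonal to $\tilde f=F_{[0:1]}$. This says that $\alpha+P\beta=0$. Finally, $(P+1)\alpha=\E\rho\ll P^{1+\eps}$.
\end{proof}

\section{Initial reduction of the second moment}

Call a measurable function $\phi:\mathbb{R}^2\to\mathbb{C}$ \emph{admissible} if $|\phi|\leqslant1$ and $\phi(w)=0$ for $|w|^2>X$. For such $\phi$ define
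\begin{equation}\label{U}
U_\phi(x):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}\tilde f(\gamma x)\,\phi\big((0,1)\gamma x\big)=\sum_{\substack{v=(c,d)\in\cP\\ M|c}}F_{[v]}(x)\,\phi(vx).
\end{equation}
This is the trace to level $M$ of the product of $\tilde f$ with an incomplete Eisenstein series of level $PM$. It is bounded, by Lemma~\ref{count}.

In the next lemma we produce the weight $h$ from right translates of $\tilde g$. This is an elementary form of the use of the Kirillov model in \cite{V} and \cite{BHa}.

\begin{lemma}\label{reduction}
Let $\Delta$ be the supremum of $\|U_\phi\|$ over admissible $\phi$. Then $S_f(X)\ll M^{1+\eps}\Delta^2$.
\end{lemma}

\begin{proof}
Consider the linear functional $\Sigma(g)=\sum_n\lambda_f(n)\psi_g(n)h(n/X)$ on $\mathcal{S}_\kappa(M)$. With respect to the Hilbert norm $\omega_g^{1/2}$, its squared norm is $S_f(X)$. It therefore suffices to show that $\Sigma(g)\ll M^{1/2+\eps}\Delta$ for every $g\in\mathcal{S}_\kappa(M)$ with $\omega_g=1$.

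For $y>0$ and $b\in G$ put
$$
J(y,b)=\int_0^1\tilde g(\bn(u)\ba(y)b)\,\overline{\tilde f(\bn(u)\ba(y))}\,du.
$$
Write $\tilde f(xr)=\chi(r)\tilde f(x)$ for $r\in K$. Unfolding gives
$$
\int_{\Gamma_0(M)\backslash G}\tilde g(xb)\overline{U_\phi(x)}\,dx=\int_{1/X}^\infty\int_KJ(y,rb)\,\overline{\chi(r)\,\phi\big((0,1)\ba(y)r\big)}\,dr\,\frac{dy}{y^2}.
$$
The measure on $\Gamma_0(M)\backslash G$ is right invariant and has mass $O(M^{1+\eps})$, so the left side is $O(M^{1/2+\eps}\Delta)$ by Cauchy-Schwarz. The pair $(y,r)$ gives polar coordinates for the vector $(0,1)\ba(y)r$. For each $b$ we may thus choose an admissible $\phi$ for which the integrand on the right equals $|J(y,rb)|$. It follows that
$$
\int_{1/X}^\infty\int_K|J(y,rb)|\,dr\,\frac{dy}{y^2}\ll M^{1/2+\eps}\Delta\qquad\text{uniformly in }b\in G.
$$
Integrate this over $b=\bn(t)\ba(s)r'$ against the measure
$$
\big(\operatorname{tr}(b^{\mathsf T}b)\big)^{-2}db=(1+s^2+t^2)^{-2}\,dt\,ds\,dr'.
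$$
This measure is finite and left $K$-invariant, so $r$ can be absorbed into $b$. Also $|J(y,b)|$ does not depend on $r'$. Shortening the ranges of $y$ and $s$ by positivity, we obtain
\begin{equation}\label{Jmean}
\int_{1/X}^{2/X}\int_1^2\int_{\mathbb{R}}\frac{|J(y,\bn(t)\ba(s))|}{(1+t^2)^2}\,dt\,ds\,\frac{dy}{y^2}\ll M^{1/2+\eps}\Delta.
\end{equation}

Since $\bn(u)\ba(y)\bn(t)\ba(s)=\bn(u+yt)\ba(ys)$, the expansion \eqref{lift} gives
$$
J(y,\bn(t)\ba(s))=y\sum_{n\geqslant 1}\lambda_f(n)\psi_g(n)W_s(ny)e(nyt),\qquad W_s(\xi)=s^{\frac\kappa2}\xi^{\frac{k+\kappa}2-1}e^{-2\pi(1+s)\xi}.
$$
For $Xy$ and $s$ in $[1,2]$, the function $H(\xi)=h(\xi/(Xy))/W_s(\xi)$ is supported on $[\frac12,5]$ and each of its derivatives is bounded uniformly in $y$ and $s$. Hence $H(\xi)=\int\widehat H(t)e(\xi t)\,dt$ with $\widehat H(t)\ll(1+t^2)^{-2}$. As $H(ny)W_s(ny)=h(n/X)$, we find that
$$
y\,|\Sigma(g)|=\Big|\int_{\mathbb{R}}\widehat H(t)J(y,\bn(t)\ba(s))\,dt\Big|\ll\int_{\mathbb{R}}\frac{|J(y,\bn(t)\ba(s))|}{(1+t^2)^2}\,dt.
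$$
Integrating against $y^{-2}\,ds\,dy$ and applying \eqref{Jmean} yields $|\Sigma(g)|\log2\ll M^{1/2+\eps}\Delta$.
\end{proof}

\section{Reduction to Hecke correlations}

We bring $U_\phi$ into the shape required by Theorem 2 by removing a co-primality condition.

\begin{lemma}\label{mobius}
For admissible $\phi$ we have
$$
U_\phi=\sum_{\ell m=M}\mu(\ell)V_\ell,\qquad V_\ell(x)=\sum_jF_j(x)E_{\ell,j}(\ba(m)x),
$$
where the functions
$$
E_{\ell,j}(x)=\sum_{\substack{v=(c,d)\in\cP\\ \gcd(c,\ell)=1,\ [mc:d]=j}}\phi\big(\ell\sqrt m\,vx\big)
$$
are left invariant under $\Gamma(\ell P)$.
\end{lemma}

\begin{proof}
The vectors in \eqref{U} are the $(Mc,d)$ with $\gcd(c,d)=\gcd(M,d)=1$. Detecting the last condition by M\"obius inversion gives
$$
U_\phi(x)=\sum_{\ell m=M}\mu(\ell)\sum_{\gcd(c,\ell d)=1}F_{[Mc:\ell d]}(x)\,\phi\big((Mc,\ell d)x\big).
$$
Here $(Mc,\ell d)=\ell\sqrt m\,(c,d)\ba(m)$, and $[Mc:\ell d]=[mc:d]$ because $P\nmid\ell$. Grouping the terms by this class gives the formula. The invariance holds because $\Gamma(\ell P)$ permutes $\cP$ and preserves residues modulo $\ell P$.
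\end{proof}

\section{Proof of Theorem 1}

Fix an admissible $\phi$ and a factorization $\ell m=M$, and put $T=X/(\ell M)$. Only vectors with $|vx|^2\leqslant T$ contribute to $E_{\ell,j}(x)$, and the condition $[mc:d]=j$ confines $v$ to one class. By Lemma~\ref{count},
$$
\sigma:=\sum_j|E_{\ell,j}|^2\leqslant\max_j|E_{\ell,j}|\cdot\sum_j|E_{\ell,j}|\ll\Big(1+\frac TP\Big)R_T.
$$
Since $M$ is square-free and co-prime to $P$, Theorem 2 applies with $N=\ell P$. With the mean values in Lemma~\ref{count}, it gives
$$
\|V_\ell\|^2\ll\cQ^\eps\Big(1+\frac TP\Big)\Big(T+\frac{P(T+\sqrt T)}{m^{1/2-\theta}}\Big).
$$
Now $T\leqslant X/M$ and $m^{\theta-1/2}\leqslant\sqrt\ell\,M^{\theta-1/2}$, while
$$
\sqrt\ell\,(T+\sqrt T)\leqslant\frac XM+\sqrt{\frac XM}\ll\frac{X+M}{M}.
$$
By Lemma~\ref{mobius} and the triangle inequality over the $\tau(M)\ll M^\eps$ divisors $\ell$, we conclude that
$$
\|U_\phi\|^2\ll\frac{\cQ^\eps}{M}\Big(1+\frac X{PM}\Big)\Big(X+\frac{P(X+M)}{M^{1/2-\theta}}\Big).
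$$
Lemma~\ref{reduction} turns this into \eqref{main}. For $\cQ^{1/2-\delta}\leqslant X\leqslant\cQ^{1/2+\eps}$ we have $X/(PM)\leqslant\cQ^\eps$ and $M\leqslant X\cQ^\delta$, so \eqref{range} follows. \qed

\section{Proof of Theorem 2}

Expanding the square gives
$$
\|V\|^2=\sum_{j,j'}\E\Big[(F_j\overline{F_{j'}})(x)\,(E_j\overline{E_{j'}})(\ba(m)x)\Big].
$$
Each $F_j\overline{F_{j'}}$ is right $K$-invariant, so Lemma~\ref{mixing} applies to every term. Thus
\begin{equation}\label{split}
\|V\|^2\leqslant\sum_{j,j'}\E[F_j\overline{F_{j'}}]\;\E[E_j\overline{E_{j'}}]+\frac{\tau(m)}{m^{1/2-\theta}}\sum_{j,j'}\|F_jF_{j'}\|\,\|E_jE_{j'}\|.
\end{equation}

\subsection{Treatment of the main term}
By \eqref{gram}, the first sum in \eqref{split} equals
$$
\alpha\Big(1+\frac1P\Big)\E\sigma-\frac\alpha P\,\Big\|\sum_jE_j\Big\|^2\leqslant2\alpha\,\E\sigma\ll P^\eps\,\E\sigma.
$$
This is where the factor $P$ is saved.

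\subsection{Treatment of the error term}
We have $\sum_{j,j'}\|F_jF_{j'}\|^2=\|\rho\|^2$ and $\sum_{j,j'}\|E_jE_{j'}\|^2=\|\sigma\|^2$. By Cauchy-Schwarz and Lemma~\ref{conj}, the second sum in \eqref{split} is therefore at most
$$
\|\rho\|\,\|\sigma\|\ll P^{1+\eps}\|\sigma\|.
$$
Inserting these two bounds into \eqref{split} proves Theorem 2. \qed

\end{document}
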